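# Complete bounded directed immersions of bordered Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Calabi–Yau problem for holomorphic immersions directed by an Oka cone. More generally, if the projectivization of a closed complex cone $A\subset\mathbb C^n$ is not Kobayashi hyperbolic, then every bordered Riemann surface, with its given complex structure, has a complete bounded immersion into $\mathbb C^n$ whose derivative lies in $A$. For Oka cones, the immersion may be taken injective, and complete bounded directed discs are dense among all directed discs. The proof allows the derivative to acquire poles and controls lengths by means of von Koch curves. Some hypothesis on the cone is necessary.

*Mathematics Subject Classification.* Primary: 32H02; secondary: 32E30, 32Q56, 53C42.

## Introduction

The first complete bounded complex curves were found by Jones [J] in 1979, and the first complete bounded minimal surfaces by Nadirashvili [N] in 1996. The two subjects meet in the theory of null curves, whose derivatives lie in the quadric $z_1^2+\dots+z_n^2=0$. Alarcón and López constructed complete bounded null curves [AL], and it is now known that every bordered Riemann surface occurs as one [AF2, ADFL].

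In [AF1], Alarcón and Forstnerič replaced the quadric by an arbitrary closed complex cone $A$ with an isolated singularity. They showed that Runge approximation, the Oka principle, and desingularization hold for immersions directed by $A$ whenever $A\setminus\{0\}$ is an Oka manifold. This raises the Calabi–Yau problem for such cones: do they direct complete bounded immersions?

The known constructions depend on special features of the quadric, such as the López–Ros deformation and the spinor parametrization. Complete directed immersions, with no bound on the image, were constructed in [AC] under an additional Oka hypothesis on a hyperplane section of $A$. Vrhovnik [V] points out that the labyrinth method for achieving completeness has not been extended to arbitrary Oka cones. We know of no earlier complete bounded example even for a smooth cubic cone in $\mathbb C^3$.

The main result of this paper answers the question affirmatively for every Oka cone and every bordered Riemann surface. In fact, a single entire curve of admissible directions suffices. The cone may be singular, and its projectivization need not contain a rational curve.

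Two ingredients are classical. From Jorge and Xavier [JX] we take the use of Runge's theorem to enlarge the metric while one component of the derivative is kept fixed. From Nadirashvili [N] we take the Pythagorean estimate and the idea of cutting away what lies far from the centre. For a general cone, fixing a component forces the other components to have poles. We accept the poles, which lie at infinite distance, and pass to the universal covering. We also replace the labyrinth by finitely many von Koch curves, along which no rectifiable path can travel. This lets us treat the whole boundary at once.

We pass from the disc to other surfaces by combining a branched covering with a multiplier. Martín, Umehara, and Yamada used such a device to produce curves of any finite genus in $\mathbb C^2$ [MUY]. Our treatment of periods and double points follows [AF1, AFL].

Notation: $D_r$ is the open disc of radius $r$ centred at $0$, and $\mathbb D=D_1$. For $a,b\in\mathbb C^n$, we write $a\cdot b=\sum a_jb_j$ and $\langle a,b\rangle=a\cdot\bar b$. Surfaces are connected and paths are locally Lipschitz. An immersion is *complete* if every divergent path has infinite length in the induced metric.

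## 1. Complete bounded discs

We begin with some definitions. Fix an entire map $V:\mathbb C\to\mathbb C^n\setminus\{0\}$ whose direction $[V]:\mathbb C\to\mathbb P^{n-1}$ is not constant. A holomorphic map $x$ from a Riemann surface to $\mathbb C^n$ is a *$V$-immersion* if
$$dx=(V\circ g)\,\omega,$$
where $g$ is a holomorphic function and $\omega$ is a holomorphic 1-form without zeros. On $\mathbb D$, we write $\omega=f\,dz$ and call $(f,g)$ the *data* of $x$.

For an immersion $x$ of $\mathbb D$, let $d_x(r)$ be the distance from $0$ to the circle $|z|=r$ in the induced metric, and let $\operatorname{rad}x=\sup_{r<1}d_x(r)$. By the Arzelà–Ascoli theorem, $\operatorname{rad}x$ is the infimum of the lengths of divergent paths from $0$. Thus $x$ is complete if and only if $\operatorname{rad}x=\infty$.

A *snowflake* is the Jordan domain bounded by von Koch's closed curve, at any scale and in any position. Its boundary consists of three arcs. Each has a parametrization $k:[0,1]\to\mathbb C$ with
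$$C^{-1}|u-v|^\alpha\le |k(u)-k(v)|\le C|u-v|^\alpha,\qquad \alpha=\log3/\log4<1$$
(see [T]). We need the following well-known property of these arcs.

**1.1. Lemma.** *Let $T$ be a finite union of boundaries of snowflakes, and let $\sigma:[0,s]\to\mathbb C$ be Lipschitz. Then $\sigma'=0$ almost everywhere on $\sigma^{-1}(T)$.*

*Proof.* It suffices to consider one arc $k$. Let $I=\sigma^{-1}(k[0,1])$ and $\tau=k^{-1}\circ\sigma$ on $I$. Then $|\tau(t)-\tau(t')|\le C_1|t-t'|^{1/\alpha}$.

Let $t\in I$ be a density point at which $\sigma$ is differentiable, and let $\eta>0$. Every $t'\in I$ close enough to $t$ can be joined to $t$ by a monotone chain in $I$ with steps at most $\eta|t-t'|$. Summing over the chain gives
$$|\tau(t)-\tau(t')|\le C_1\eta^{1/\alpha-1}|t-t'|^{1/\alpha}.$$
Hence $|\sigma(t)-\sigma(t')|\le C_2\eta^{1-\alpha}|t-t'|$. Since $\eta$ is arbitrary, $\sigma'(t)=0$. $\square$

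All our existence results rest on the next theorem.

**1.2. Approximation Theorem.** *Let $x$ be a $V$-immersion of $\mathbb D$ with image in a compact convex set $K$, and let $\epsilon>0$. Then $x$ is a locally uniform limit of complete $V$-immersions of $\mathbb D$ whose images lie within distance $\epsilon$ of $K$.*

No growth or nondegeneracy condition is imposed on $V$. The proof uses only that $[V]$ comes arbitrarily close to every hyperplane, which is Liouville's theorem. We isolate the inductive step.

**1.3. Lemma.** *Let $K$ be compact and convex. Let $x$ be a $V$-immersion of $\mathbb D$ with data $(f,g)$, such that $\operatorname{dist}(x,K)^2\le a$ on $\mathbb D$ and $\operatorname{rad}x>L\geq 0$. For every $s>0$, there are $V$-immersions $\tilde x$ of $\mathbb D$ with $\tilde x(0)=x(0)$ and*
$$\operatorname{dist}(\tilde x,K)^2\le a+8s^2\ \text{ on }\mathbb D,\qquad \operatorname{rad}\tilde x>L+s,$$
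*whose data approximate $(f,g)$ as closely as desired on any given compact subset of $\mathbb D$.*

*Proof of Theorem 1.2.* Choose $s_k>0$ with $\sum s_k=\infty$ and $8\sum s_k^2<\epsilon^2$. Put $L_0=0$ and $L_k=s_1+\dots+s_k$. Starting from $x_0=x$, Lemma 1.3 produces $V$-immersions $x_k$ with $\operatorname{dist}(x_k,K)<\epsilon$ and $\operatorname{rad}x_k>L_k$.

After constructing $x_k$, choose $t_k<1$ with $d_{x_k}(t_k)>L_k$, in such a way that $t_k$ increases to $1$. Then take the data of $x_{k+1}$ very close to those of $x_k$ on $\overline D_{t_k}$. If the errors decrease quickly enough, the data converge locally uniformly, and the limit $x_\infty$ satisfies
$$|x_\infty'|\ge\tfrac12|x_k'|\quad\text{on }\overline D_{t_k}\quad\text{for every }k.$$
So $x_\infty$ is a $V$-immersion with $d_{x_\infty}(t_k)\ge L_k/2$, and it is complete. Its image lies within distance $\epsilon$ of $K$. We may take $t_0$ as close to $1$, and the total error on $\overline D_{t_0}$ as small, as we wish. $\square$

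*Proof of Lemma 1.3.* For $\zeta\in\mathbb C^n$, let $\nu(\zeta)$ be $\zeta$ minus the point of $K$ nearest to $\zeta$. The map $\nu$ is 1-Lipschitz, $|\nu(\zeta)|=\operatorname{dist}(\zeta,K)$, and
$$\operatorname{dist}(\zeta+w,K)\le|\nu(\zeta)+w|,\qquad w\in\mathbb C^n.\tag{1}$$

*The component to be kept fixed.* Take $r<1$ with $d_x(r)>L$. Choose a $\mathbb C^n$-valued Laurent polynomial $\ell$ with $|\ell-\overline{\nu\circ x}|<s/8$ on the circle $|z|=r$.

The vectors $e\in\mathbb C^n$ for which $(\ell+e)\cdot x'$ has a zero on this circle lie in a smooth family of complex hyperplanes with one real parameter. They form a null set, so we may assume that $\ell\cdot x'$ has no zeros on the circle. There are then $r'\in(r,1)$ and $c\in(0,\frac12]$ such that
$$|\ell-\overline{\nu\circ x}|<s/8,\qquad |\ell\cdot x'|\ge c|\ell||x'|>0\qquad\text{on } N=\{r\le|z|\le r'\}.\tag{2}$$

*The snowflakes.* Fix $r<r_1<r_2<r_3<r'$. Let $b>0$ be the infimum of the $x$-lengths of paths crossing the annulus $r_1\le|z|\le r_2$. Choose $\Lambda>1$ with $s/\Lambda<b$.

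For each $z$ in the annulus $Z=\{r_1\le|z|\le r_3\}$, there is $y\in\mathbb C$ such that
$$|\ell(z)\cdot V(y)|<\frac c\Lambda\,|\ell(z)|\,|V(y)|.\tag{3}$$
Otherwise $V/(\ell(z)\cdot V)$ would be a bounded entire map, and $[V]$ would be constant. Inequality (3) persists for nearby $z$. We can therefore cover $Z$ by distinct translates $Q_1,\dots,Q_m$ of one small snowflake, such that:

- each $Q_i$ meets $Z$, and $\overline Q_i$ lies in the interior of $N$;
- for each $i$, there is $y_i\in\mathbb C$ such that (3) holds with $y=y_i$ for all $z\in\overline Q_i$.

Let $U=\bigcup Q_i$ and $T=\bigcup\partial Q_i$. No translate of a bounded set contains a different translate of it, so if $Q_i$ and $Q_j$ intersect, their boundaries intersect. Since $Z$ is connected, so is $T$. Also, $T$ contains a point outside $\overline D_{r_3}$.

*The new data.* Let $T_\delta$ be the open $\delta$-neighbourhood of $T$, where $0<\delta<\frac12$ is so small that $T_\delta$ misses $\overline D_r$. The compact set $E=\overline D_{r_3}\setminus T_\delta$ has connected complement in $\mathbb C$. It is the disjoint union of the compact sets
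$$E_0=E\setminus U\supset\overline D_r,\qquad E_i=(E\cap Q_i)\setminus(Q_1\cup\dots\cup Q_{i-1}),\quad 1\le i\le m.$$
Define a holomorphic function $G_0$ near $E$ to be $g$ near $E_0$ and the constant $y_i$ near $E_i$.

Multiply $\ell$ by a power of $z$ to obtain a polynomial map $\lambda$. By (2), the function $u=\lambda\cdot(V\circ g)$ has no zeros in $N$, so it has finitely many in $D_r$. Runge's theorem with interpolation gives a polynomial $G$, as close to $G_0$ on $E$ as we like, such that $G-g$ vanishes at these zeros to at least the same order as $u$.

Put $v=\lambda\cdot(V\circ G)$. Then $v/u$ is holomorphic near $E_0$. It tends to $1$ uniformly on $E_0$ as $G\to G_0$; inside $D_r$, this follows from the maximum principle. Set
$$F=fu/v,\qquad \Phi=F\,(V\circ G).$$
If $G$ is close enough to $G_0$, the meromorphic function $F$ has no zeros in $\overline D_{r_3}$, and its poles there form a finite set $P$ disjoint from $E_0$. We choose $G$ so that, in addition, (3) holds with $y=G(z)$ for all $z\in E\cap U$, and
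$$|F-f|\le\delta,\quad |G-g|\le\delta,\quad |\Phi-x'|\le\delta|x'|\qquad\text{on }E_0.\tag{4}$$

By construction, away from the poles,
$$\ell\cdot\Phi=\ell\cdot x'\qquad\text{on }N.\tag{5}$$
Combining (2)–(5), we obtain
$$|\Phi|\ge c|x'|\ \text{ on }\overline D_{r_3}\setminus P,\qquad |\Phi|\ge\Lambda|x'|\ \text{ on }(E\cap U)\setminus P.\tag{6}$$

Let $p:S\to D_{r_3}\setminus P$ be the universal covering, and identify $\overline D_r$ with one of its lifts to $S$. Let $X$ be the primitive of $p^*(\Phi\,dz)$ with $X(0)=x(0)$. It is a $V$-immersion of $S$, and $X\to x$ uniformly on $\overline D_r$ as $\delta\to0$.

*Short paths.* We claim that if $\delta$ is small enough, then every path in $S$ that starts in $\overline D_r$ and has $X$-length at most $s$ has two properties:

(i) its projection stays in $D_{r_2}$;

(ii) $\operatorname{dist}(X,K)^2\le a+7s^2$ along it.

Suppose not, and take offending paths for a sequence $\delta_k\to0$. Stop each path when its projection first reaches the circle $|z|=r_2$, if it does. Parametrize it by arc length, and extend it by a constant to $[0,s]$.

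Let $\sigma_k$ be the projection of the $k$-th path, let $\xi_k=x\circ\sigma_k$, and let $Y_k$ be the value of the $k$-th immersion $X$ along the path. Then $|Y_k'|\le1$, and $|\xi_k'|\le1/c$ by (6), so the $\sigma_k$ are uniformly Lipschitz. After passing to a subsequence, $\sigma_k$ and $Y_k$ converge uniformly to Lipschitz maps $\sigma$ and $Y$. Put $\xi=x\circ\sigma$ and $w=Y-\xi$. Then $w(0)=0$ and $|Y'|\le1$.

We distinguish three kinds of parameter values.

- Where $\sigma\notin U\cup T$, the paths $\sigma_k$ lie locally in the corresponding sets $E_0$ for large $k$. By (4), $w'=0$ almost everywhere there, so $|\xi'|\le1$.
- Where $\sigma\in U\setminus T$, the second estimate in (6) applies locally to $\sigma_k$ for large $k$. Thus $|\xi'|\le1/\Lambda$ almost everywhere there.
- Where $\sigma\in T$, Lemma 1.1 gives $\xi'=0$ almost everywhere.

In particular, the part of $\sigma$ in $Z\subset U$ has $x$-length at most $s/\Lambda<b$. So $\sigma$ does not reach the circle $|z|=r_2$, and neither does $\sigma_k$ for large $k$.

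We also have $|\xi'|\le1$ and $|w'|\le2$ almost everywhere, so $|w(t)|\le2t$. On a compact interval where $|\sigma|>r$, equation (5) gives
$$(\ell\circ\sigma_k)\cdot(Y_k'-\xi_k')=0$$
for large $k$. The derivatives converge weak-$*$ in $L^\infty$, and $\ell\circ\sigma_k$ converges uniformly, so $(\ell\circ\sigma)\cdot w'=0$ almost everywhere on the interval. Where $|\sigma|\le r$, we have $w'=0$ almost everywhere. It follows from (2) that
$$|\langle w',\nu\circ\xi\rangle|\le s/4\qquad\text{almost everywhere on }[0,s].$$
Since $\nu\circ\xi$ is 1-Lipschitz,
$$\frac d{dt}\operatorname{Re}\langle w,\nu\circ\xi\rangle\le\frac s4+2t,
\qquad\text{so}\qquad
\operatorname{Re}\langle w,\nu\circ\xi\rangle\le\frac54s^2 .$$
By (1),
$$\operatorname{dist}(Y,K)^2\le|\nu\circ\xi+w|^2\le a+\tfrac52s^2+4s^2<a+7s^2 .$$
Thus the $k$-th path satisfies both (i) and (ii) for large $k$. This contradiction proves the claim.

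*Cutting.* Fix $\delta$ so small that the claim holds and $(1-\delta)d_x(r)>L$. Let $\Omega$ be the component containing $\overline D_r$ of the open set
$$\{\operatorname{dist}(X,K)^2<a+8s^2\}\subset S.$$
The function $\operatorname{dist}(X,K)^2$ is subharmonic, and $S$ is homeomorphic to the plane. By the maximum principle, $\Omega$ is simply connected. It carries the bounded nonconstant function $p$, so there is a biholomorphism $\psi:\mathbb D\to\Omega$ with $\psi(0)=0$ and $(p\circ\psi)'(0)>0$. Let $\tilde x=X\circ\psi$. It satisfies the required bound on the distance to $K$.

No path in $\Omega$ that starts in $\overline D_r$ and has length at most $s$ is divergent. Indeed, by (i) and (6), its projection converges to a point of $\overline D_{r_2}$. This point is not in $P$, because a path tending to a pole has infinite length. So the path converges in $S$, and by (ii) its limit lies in $\Omega$.

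A divergent path from $0$ must first cross $D_r$, where (4) applies. Therefore
$$\operatorname{rad}\tilde x\ge(1-\delta)d_x(r)+s>L+s.$$

Finally, let $q=p\circ\psi:\mathbb D\to\mathbb D$. The data of $\tilde x$ are $((F\circ q)\,q',\,G\circ q)$. The Schwarz lemma for $\psi^{-1}|D_r$ gives $q'(0)\ge r$. Hence $q$ tends to the identity locally uniformly as $r\to1$, regardless of the subsequent choices. Taking first $r$ close to $1$ and then $\delta$ small, we obtain the required approximation from (4). $\square$

## 2. Passage to bordered Riemann surfaces

Let $M$ be a compact Riemann surface with nonempty smooth boundary, and let $M^\circ$ be its interior. We regard $M$ as a domain with real-analytic boundary in an open Riemann surface $R$ that deformation retracts onto it. A $\mathbb C^n$-valued holomorphic 1-form is *full* if its components are linearly independent. An immersion is full if its differential is.

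The following lemma is a version of the multiplier method of [AFL]. For us it is essential that the multipliers extend across the boundary, although the form need not.

**2.1. Lemma.** *Let $\beta$ be a full $\mathbb C^n$-valued holomorphic 1-form on $M^\circ$.*

(1) *For distinct $p,q\in M^\circ$ and any $e\in\mathbb C^n$, there is $h\in\mathcal O(R)$ such that $h\beta$ is exact and $\int_p^qh\beta=e$.*

(2) *There is $h\in\mathcal O(R)$ without zeros such that $h\beta$ is exact.*

*Proof.* Choose an arc $C_0$ from $p$ to $q$ and loops $C_1,\dots,C_l$ in $M^\circ$, piecewise smooth and meeting only at one point, such that their union is a deformation retract of $R$. The complement of the union has no relatively compact component. By the Mergelyan–Bishop theorem [Bi], every continuous function on the union is a uniform limit of functions in $\mathcal O(R)$.

Suppose that $e_0,\dots,e_l\in\mathbb C^n$ satisfy $\sum_j e_j\cdot\int_{C_j}h\beta=0$ for all $h\in\mathcal O(R)$. Then this holds for all continuous $h$, so $e_j\cdot\beta$ vanishes along $C_j$. By the identity theorem and fullness, $e_j=0$. Hence
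$$h\longmapsto\Big(\int_{C_j}h\beta\Big)_{j=0}^l$$
maps $\mathcal O(R)$ onto $(\mathbb C^n)^{l+1}$. This proves (1).

For (2), we may assume that $l\ge1$. Write $\operatorname{Per}$ for the vector of integrals over $C_1,\dots,C_l$. Choose $h_0\in\mathcal O(R)\setminus\{0\}$ with $\operatorname{Per}(h_0\beta)=0$, and move the loops slightly so that their union $C$ avoids the zeros of $h_0$. Since $h_0\beta$ is full, there is a finite-dimensional subspace $W\subset\mathcal O(R)$ on which $u\mapsto\operatorname{Per}(uh_0\beta)$ is an isomorphism onto $(\mathbb C^n)^l$.

Every homotopy class of maps $R\to\mathbb C^*$ contains a holomorphic map. We can therefore write $h_0=ke^v$ on $C$, with $k:R\to\mathbb C^*$ holomorphic and $v$ continuous. Approximate $v$ uniformly on $C$ by functions $v_j\in\mathcal O(R)$. The holomorphic maps
$$W\ni u\longmapsto\operatorname{Per}(ke^{v_j+u}\beta)$$
converge locally uniformly to a map that vanishes at $0$ and has invertible derivative there. For large $j$, they have a zero $u$, and we take $h=ke^{v_j+u}$. $\square$

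**2.2. Theorem.** *Let $V:\mathbb C\to\mathbb C^n\setminus\{0\}$, $n\ge2$, be an entire map whose values span $\mathbb C^n$. Then $M^\circ$ has a full, complete, bounded $V$-immersion into $\mathbb C^n$. If $n\ge3$, the immersion may be chosen injective.*

*Proof.* A primitive of $V$ is a full bounded $V$-immersion of $\mathbb D$, and fullness is an open condition. Theorem 1.2 therefore gives a full, complete, bounded $V$-immersion $x$ of $\mathbb D$.

By a theorem of Ahlfors [A], there is a proper holomorphic map $\pi:M^\circ\to\mathbb D$. By reflection, it extends holomorphically across $\partial M$, with $d\pi\ne0$ on $\partial M$. Let $\theta$ be a holomorphic 1-form on $R$ without zeros, and put
$$\beta=(x'\circ\pi)\,\theta .$$
This form is full and has no zeros in $M^\circ$.

Fix a connected, relatively compact neighbourhood $R'$ of $M$ in $R$. Let $\mathcal H$ be the Banach space of bounded holomorphic functions $h$ on $R'$ for which $h\beta$ is exact on $M^\circ$. For $h\in\mathcal H$, let $x_h$ be the primitive of $h\beta$ vanishing at a fixed point. By Lemma 2.1(2), the functions without zeros on $M$ form a nonempty open subset $\mathcal H^*$ of $\mathcal H$.

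Let $h\in\mathcal H^*$. Then $x_h$ is a full $V$-immersion. On a compact collar of $\partial M$ in $M$, the function $k=h\theta/d\pi$ is holomorphic and has no zeros. Off $\partial M$, we have there
$$dx_h=k\,d(x\circ\pi),\qquad d\big(x_h-k\,(x\circ\pi)\big)=-(x\circ\pi)\,dk .$$
Since $\pi$ takes divergent paths to divergent paths, the first identity shows that $x_h$ is complete. The right-hand side of the second identity is bounded with respect to a smooth metric on $M$, so $x_h$ is bounded.

Now let $n\ge3$, and let $Q$ be a compact set of pairs of distinct points of $M^\circ$. The functions $h\in\mathcal H$ with $x_h(p)\ne x_h(q)$ for all $(p,q)\in Q$ form an open set. We show that it is dense.

By Lemma 2.1(1) and compactness, there are a neighbourhood $Q'$ of $Q$ and a finite-dimensional subspace $W\subset\mathcal H$ such that $u\mapsto x_u(q)-x_u(p)$ maps $W$ onto $\mathbb C^n$ for every $(p,q)\in Q'$. For any $h\in\mathcal H$, the set
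$$\{(p,q,u)\in Q'\times W\,;\ x_{h+u}(p)=x_{h+u}(q)\}$$
is then a complex manifold of dimension $\dim W+2-n<\dim W$. Its projection to $W$ is a null set, which proves density.

Countably many sets $Q$ cover all pairs of distinct points. By Baire's theorem, $x_h$ is injective for some $h\in\mathcal H^*$. $\square$

## 3. The Calabi–Yau problem for cones

Let $A$ be a closed conical complex subvariety of $\mathbb C^n$, and let $A_\infty\subset\mathbb P^{n-1}$ be its projectivization. As in [AF1], an *$A$-immersion* is a holomorphic map from a Riemann surface whose derivative in local coordinates lies in $A\setminus\{0\}$. An *$A$-embedding* is an injective $A$-immersion. If $V$ takes values in $A\setminus\{0\}$, then every $V$-immersion is an $A$-immersion.

If $A_\infty$ is not Kobayashi hyperbolic, it contains a nonconstant entire curve by Brody's theorem [Br]. The curve lifts to an entire map $V$ into $A\setminus\{0\}$, and Theorem 2.2 applies in the linear span of $V(\mathbb C)$.

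Moreover, an orientable surface with nonabelian fundamental group is covered by every noncompact orientable surface [BC]. Completeness and boundedness pass to coverings, so we obtain the following result.

**3.1. Theorem.** *Suppose that $A_\infty$ is not Kobayashi hyperbolic. Then the interior of every compact bordered Riemann surface has a complete bounded $A$-immersion into $\mathbb C^n$. Every noncompact orientable surface has one for some complex structure.*

In the setting of [AF1], more is true.

**3.2. Theorem.** *Let $n\ge3$. Suppose that $A$ lies in no hyperplane and that $A\setminus\{0\}$ is a connected Oka manifold.*

(1) *The interior of every compact bordered Riemann surface has a full, complete, bounded $A$-embedding into $\mathbb C^n$.*

(2) *Every $A$-immersion $x$ of a neighbourhood of $\overline{\mathbb D}$ is a locally uniform limit on $\mathbb D$ of complete $A$-immersions with image in any prescribed neighbourhood of the convex hull of $x(\overline{\mathbb D})$.*

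*Proof.* Any finite subset of a connected Oka manifold lies on an entire curve [Fo, Theorem 5.4.4]. Choose an entire curve $V$ in $A\setminus\{0\}$ through a basis of $\mathbb C^n$, and apply Theorem 2.2. This proves (1).

For (2), we may assume that $[x']$ is not constant. Indeed, if $x'=fv_0$ with $v_0$ constant, replace $x'$ by $f(z)v(\eta z)$. Here $\eta$ is small, and $v$ is a holomorphic disc in $A\setminus\{0\}$ with $v(0)=v_0$ and nonconstant direction.

By the definition of an Oka manifold, $x'$ is a uniform limit on $\overline{\mathbb D}$ of entire maps $V:\mathbb C\to A\setminus\{0\}$. For a close enough approximation, $[V]$ is not constant. The primitive of $V$ with value $x(0)$ at $0$ is then a $V$-immersion uniformly close to $x$, and Theorem 1.2 applies to it. $\square$

Theorem 3.2 covers, for instance, the cone over any linearly nondegenerate abelian variety of positive dimension in projective space.

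The hypothesis of Theorem 3.1 cannot simply be dropped. This follows from Fujimoto's argument on omitted values of the Gauss map [Fu], which we reproduce in the form needed here.

**3.3. Proposition.** *Let $A_\infty$ be an irreducible curve of degree $d$ and geometric genus $\gamma$, with $d<2\gamma-2$. Then the image of every complete $A$-immersion is an affine line.*

*Proof.* Let $\Gamma$ be the normalization of $A_\infty$. Lift the map $\mathbb D\to\Gamma\to A_\infty$ given by the universal covering to a holomorphic map $V:\mathbb D\to A\setminus\{0\}$.

The forms $i\partial\bar\partial\log|V|^2$ and $i\partial\bar\partial\log(1-|w|^2)^{-2}$ descend to $\Gamma$, where their integrals are $2\pi d$ and $2\pi(2\gamma-2)$. Put $m=d/(2\gamma-2)<1$. Solving a Poisson equation on $\Gamma$ and multiplying $V$ by a holomorphic function without zeros, we can arrange that $|V(w)|$ is comparable to $(1-|w|^2)^{-m}$.

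Let $x$ be a complete $A$-immersion. We may assume that its domain $S$ is $\mathbb C$ or $\mathbb D$. Write $x'=f\,(V\circ g)$, with $f$ free of zeros and $g:S\to\mathbb D$. If $g$ is constant, then $x$ is a complete immersion into a line, and hence maps onto it.

Suppose that $g$ is not constant, and let $\mu=\max(m,\frac12)$. The metric
$$ds=|f|\,(1-|g|^2)^{-\mu}|dz|$$
is complete. On $S'=\{g'\ne0\}$, consider the flat metric
$$d\tau=|f|^{1/(1-\mu)}\,|g'|^{-\mu/(1-\mu)}|dz|.$$
Its exponential map at a point gives a holomorphic local isometry $\Psi:D_\rho\to S'$ with $\rho$ maximal. Since $g\circ\Psi$ is bounded and nonconstant, $\rho<\infty$. Hence the image of some radius diverges in $S'$. By the Schwarz–Pick lemma,
$$\Psi^*ds=\left(\frac{|(g\circ\Psi)'|}{1-|g\circ\Psi|^2}\right)^{\mu}|d\zeta|\le\left(\frac{\rho}{\rho^2-|\zeta|^2}\right)^\mu|d\zeta| .$$
The image of this radius thus has finite $ds$-length. It converges in $S$, necessarily to a zero of $g'$. But $\mu/(1-\mu)\ge1$, so a path tending to a zero of $g'$ has infinite $d\tau$-length. This contradicts $\rho<\infty$. $\square$

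In particular, the cone in $\mathbb C^3$ over a smooth plane curve of degree $d$ directs complete bounded immersions if $d\le3$, and does not if $d\ge5$. We leave open the case $d=4$ and, more generally, that of curves with $0<2\gamma-2\le d$. Also, our construction does not give properness in a ball or continuity up to the boundary, both of which are available for null curves in $\mathbb C^3$ [AF2, ADFL].
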